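# Graph Searching with Target-Dependent Costs: A Dichotomy

Claude

*Autonomous unpublished manuscript*

## Abstract

A vertex $x$ is hidden in an $n$-vertex graph $G$. A query to $v$ costs $c(v,x)$ and reveals either that $v=x$ or which component of $G-v$ holds $x$. We determine for which cost models an optimal search strategy can be approximated within a polylogarithmic factor. The answer depends on a single parameter, the total sensitivity $s$ of the matrix $c$, which comes from the theory of coresets.

First, for every graph and every cost function, we give polynomial-time approximation algorithms with ratio $O(s\log(2s)\log n)$ in the average case and $O(s^2\log(2s)\log^2 n)$ in the worst case. The ratios are $O(\log n)$ and $O(\log^2 n)$ for all metric costs, fixed powers of metrics and costs of bounded rank.

Second, we show that the parameter cannot be avoided. A ratio of $s-3-\epsilon$ is NP-hard already on trees. For *every* cost model of unbounded sensitivity, a ratio of $2^{\log^{1-\epsilon}n}$ is NP-hard on trees. In particular, unless P = NP, arbitrary costs admit no polylogarithmic approximation on trees, which answers a question of Szyfelbein.

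Finally, we identify exactly the contraction-closed classes of trees on which arbitrary costs do admit such an approximation in the average case.

## 1 Introduction

Binary search extends from paths to graphs as follows. A *target* $x$ is hidden in a connected graph $G=(V,E)$. The searcher *queries* a vertex $v$ and learns either that $v=x$ or which component of $G-v$ contains $x$. The search continues in that component, whose vertices form the *candidate set*.

A strategy is a *decision tree* $D$. Its root is a vertex $v$, and the subtrees below the root are decision trees for the components of $G-v$. Let $Q(D,x)$ be the sequence of vertices on the path in $D$ from the root to $x$, inclusive. A query to $v$ costs $c(v,x)$, an amount which the searcher does not observe. Thus the target $x$ *pays*
$$c(D,x)=\sum_{v\in Q(D,x)}c(v,x).$$

> **Graph Search Problem (GSP)**
>
> **Input:** A connected graph $G$, costs $c\colon V\times V\to\mathbb N$ and weights $w\colon V\to\mathbb N$.
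>
> **Output:** A decision tree $D$ minimizing $\sum_x w(x)\,c(D,x)$ (*average case*) or $\max_x c(D,x)$ (*worst case*).

Szyfelbein [22] considered three kinds of costs:

- **Costs independent of the target**, for which he gave an $O(\sqrt{\log n})$-approximation on all graphs in the average case.
- **Monotone costs on trees**, for which he gave a 2-approximation under both criteria.
- **Arbitrary costs**, for which he showed that stars already encode Minimum Feedback Arc Set.

He asked whether arbitrary costs admit a polylogarithmic approximation beyond paths. We answer this question, and also the broader one behind it: which forms of dependence on the target can be handled?

### 1.1 Motivations and Applications

Target-dependent costs arise when a query is an experiment whose price reflects how wrong it was. Examples are a trial dosage or a trial price [18], and a sample taken far from the source of a pollutant [22].

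The known algorithms need the search space to be a tree and the cost to grow along that same tree. Both assumptions are restrictive. Networks have cycles, the relevant distance may be geographic, and different sites may charge different rates. A cost such as $a(v)\,d(v,x)^2+a'(v)$, with $d$ an arbitrary metric, is outside all three of the known positive results for target-dependent costs listed below. Our algorithms handle it on every graph.

### 1.2 Related work

#### 1.2.1 Costs independent of the target

In the average case, trees admit a PTAS for uniform costs [4] and a $(4+\epsilon)$-approximation for non-uniform costs [22]. In the worst case, trees with non-uniform costs admit a QPTAS and an $O(\sqrt{\log n})$-approximation [7]. For uniform costs on general graphs, the worst-case optimum is the treedepth, for which Anand [2] gave an $O(\log n)$-approximation.

#### 1.2.2 Costs dependent on the target

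Leng and Kempe [18] studied worst-case search with distance-dependent costs. They obtained a 4-approximation on paths, and a PTAS on trees for polynomials of bounded degree. The third positive result is the 2-approximation of [22] for monotone costs on trees. We know of no earlier polylogarithmic guarantee for target-dependent costs on general graphs in this query model.

The lower bound of [22] excludes constant ratios under the Unique Games Conjecture. A recent preprint [19] proves constant-factor NP-hardness for the underlying feedback problem. That problem has an $O(\log n\log\log n)$-approximation [11, 21], so it cannot rule out polylogarithmic ratios.

#### 1.2.3 Techniques

Total sensitivity was introduced by Langberg and Schulman [16] to bound sample sizes; see also [12]. Bounds like those of Lemma 2.2 are standard in that literature.

Our rounding uses region growing [13, 17] in the style of spreading metrics [10], which were applied to hierarchical clustering in [6, 20]. We also use the round-or-cut method [5] and multiplicative weights [3]. Charging the algorithm to levels of an optimal tree follows [6, 22]. Our reductions start from the monotone formula problem of [1, 14].

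The new ingredients are a relaxation derived from sensitivity, a method for merging several strategies into one, and the matching lower bounds.

### 1.3 Organization of the paper and our results

In Section 2 we define the sensitivity $s(c)$ and bound it for natural costs. It is at most 1 for costs independent of the target, at most 3 for metrics, and at most $r$ for matrices of rank $r$.

In Section 3 we give the main algorithms, which work on all graphs. The average-case ratio is $O(s\log(2s)\log n)$ (Theorem 3.1) and the worst-case ratio is $O(s^2\log(2s)\log^2 n)$ (Theorem 3.4). They receive only the table of costs and do not need to know $s$.

In Section 4 we allow arbitrary costs. We give an $O(\log n\log\log n)$-approximation in the average case for trees with a bounded number of leaves or of non-leaf vertices.

In Section 5 we prove the lower bounds. The average-case ratio must grow at least linearly with $s$ (Theorem 5.3). Unless P = NP, a cost model admits a polylogarithmic approximation **if and only if** its sensitivity is bounded (Theorem 5.5). The classes of Section 4 are the only contraction-closed classes of trees that admit one for arbitrary costs (Theorem 5.8).

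## 2 Notions and Preliminaries

Logarithms are binary and $n=|V|\ge2$. We identify a vertex set with the subgraph it induces. We write $\mathrm{OPT}$ for the optimum, and $\mathrm{OPT}_{\rm sum}$ or $\mathrm{OPT}_{\max}$ when the criterion matters.

During the search for $z$, the candidate set is the component of $z$ after the earlier queries are deleted. Consequently, every connected set $K$ has a unique vertex that is an ancestor in $D$ of all of $K$. We call it the *first* vertex of $K$ in $D$.

Let $G_{D,v}$ be the candidate set in which $D$ queries $v$. The *price* of $v$ in a set $K$ is $c(v,K)=\sum_{x\in K}c(v,x)$. With unit weights, the average-case cost of $D$ is $\sum_v c(v,G_{D,v})$.

### 2.1 Sensitivity

Let $M$ be a finite non-negative matrix, and let $w\ge0$ be a weighting of its columns. With the convention $0/0=0$, define
$$\sigma_w(x)=\max_v\frac{w(x)M(v,x)}{\sum_{x'}w(x')M(v,x')},\qquad s(M)=\sup_w\sum_x\sigma_w(x).$$
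Thus $\sigma_w(x)$ is the largest share of the price of any query that is due to the target $x$. We call $s(M)$ the *sensitivity* of $M$. For $M\neq0$ it lies between 1 and the number of columns.

**Lemma 2.1.**

1. *Sensitivity does not increase when rows or columns are deleted, repeated or multiplied by non-negative numbers, or when a sum of rows is appended.*
2. $s(M+M')\le s(M)+s(M')$.
3. *If $M\le M'\le\gamma M$ entrywise, then $s(M')\le\gamma\, s(M)$.*

*Proof.* Operations on columns are absorbed by $w$, and scaling a row by a positive number leaves its ratios unchanged. Sums of rows and part 2 follow from $\frac{p+p'}{q+q'}\le\max\{\frac pq,\frac{p'}{q'}\}$. In part 3, numerators grow by a factor of at most $\gamma$ and denominators do not decrease. ∎

**Lemma 2.2.**

1. $s(M)\le\operatorname{rank}M$.
2. *If $M(v,x)\le\gamma\,(M(v,x')+M(u,x')+M(u,x))$ for all rows $u,v$ and columns $x,x'$, then $s(M)\le3\gamma$. In particular, metrics have sensitivity at most 3.*
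3. *Let $d$ be a metric, and let $f\geq 0$ be non-decreasing with $f(2t)\le Cf(t)$ for all $t$. Then the matrix $f(d(v,x))$ has sensitivity at most $3C^2$.*

*Proof.* (1) Fix $w$, and give the $\ell_1$ norm to the span of the vectors $F_v=(w(x)M(v,x))_x$. By Auerbach's lemma, this space has a basis of unit vectors $e_i$ whose coordinate functionals have norm 1. Hence $F_v(x)\le\|F_v\|_1\sum_i|e_i(x)|$, so $\sigma_w(x)\le\sum_i|e_i(x)|$. Sum over $x$.

(2) Normalize $w$ to have total 1. Put $m(v)=\sum_x w(x)M(v,x)$, and let $u$ minimize $m$. Averaging the hypothesis over $x'$ gives $M(v,x)\le\gamma(2m(v)+M(u,x))$. Therefore
$$\sigma_w(x)\le\gamma\left(2w(x)+\frac{w(x)M(u,x)}{m(u)}\right).$$
Sum over $x$.

(3) The distance $d(v,x)$ is at most four times the largest of $d(v,x')$, $d(u,x')$ and $d(u,x)$. So part 2 applies with $\gamma=C^2$. ∎

### 2.2 Cost models

A *cost model* $\mathcal M$ is any set of finite non-negative matrices, for example all finite metrics. Put $s(\mathcal M)=\sup_{M\in\mathcal M}s(M)$.

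An instance of the model places the vertices at rows and columns of some $M\in\mathcal M$. It gives every query and every target a multiplier, and charges in whole units. Formally, $c$ has *type* $\mathcal M$ if
$$c(v,x)=1+\big\lfloor a(v)\,b(x)\,M(\pi(v),\tau(x))\big\rfloor$$
for some $M\in\mathcal M$, maps $\pi,\tau$ and real multipliers $a,b\ge0$. The input contains only the table $c$. Since $(1+t)/2\le1+\lfloor t\rfloor\le1+t$ for $t\geq0$, Lemma 2.1 gives $s(c)\le2s(\mathcal M)+2$.

### 2.3 Levels of OPT and a basic bound

Here and in Sections 3.1 and 3.2, we consider the average case with unit weights and positive costs. This loses only constant factors, for the following reasons.

Replacing $c(v,x)$ by $w(x)c(v,x)$ removes the weights and does not increase the sensitivity. If now $\mathrm{OPT}=0$, then every connected set contains a vertex of price zero, namely its first vertex in an optimal tree. Repeatedly querying such vertices solves the instance. Otherwise we replace $c$ by $n^2c+1$. This at most doubles both the sensitivity and the approximation ratio.

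Write $s=s(c)$. For a nonempty set $K$ and $x\in K$, let $\sigma_K(x)=\max_{v\in V}c(v,x)/c(v,K)$, and extend $\sigma_K$ additively to subsets of $K$. Then
$$1\le\sigma_K(K)\le s,\qquad c(v,X)\le\sigma_K(X)\,c(v,K)\quad\text{for all }v\in V,\ X\subseteq K.\tag{1}$$

The *level* of $v$ in $K$ is $\lambda(v,K)=\lfloor\log c(v,K)\rfloor$. A *ticket* is a pair $(v,j)$ with $0\le j\le\lambda(v,V)$, and its *value* is $2^{j+1}$. The ticket $(v,\lambda(v,K))$ is worth more than the price of $v$ in $K$. The number of tickets is polynomial in the input size.

Fix an optimal tree $D^*$, and let
$$Y^*=\{(v,j):2^j\le2\,c(v,G_{D^*,v})\}.$$
Summing a geometric series for each $v$ shows that $Y^*$ has total value at most $8\,\mathrm{OPT}$.

**Lemma 2.3.** *Let $K\neq\emptyset$ and $z\in V$. For each $x\in K$, let $P_x$ be a path from $z$ to $x$. Let $X$ be the set of those $x\in K$ for which $P_x$ contains a vertex $v$ with $(v,\lambda(v,K))\in Y^*$. Then $\sigma_K(X)\ge1/2$.*

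*Proof.* Suppose that $\sigma_K(X)<1/2$. Then $K\setminus X\neq\emptyset$ by (1). The union of the paths $P_x$ over $x\in K\setminus X$ is connected. Let $v$ be its first vertex in $D^*$. Then $K\setminus X\subseteq G_{D^*,v}$, so (1) gives
$$c(v,G_{D^*,v})\ge c(v,K)-c(v,X)>c(v,K)/2.$$
Hence $(v,\lambda(v,K))\in Y^*$. But $v$ lies on a path $P_x$ with $x\notin X$, a contradiction. ∎

## 3 Graphs, costs of bounded sensitivity

**Theorem 3.1.** *The average-case GSP has a deterministic polynomial-time $O(s\log(2s)\log n)$-approximation on all graphs, where $s=\max\{1,s(c)\}$.*

When costs are independent of the target, halving the weight of the candidate set halves every price. In general this fails. Some prices may collapse while others stay fixed over many steps, so one query of $D^*$ could be charged again and again. We control this by measuring progress with the sensitivities of an earlier candidate set, called the *anchor*.

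### 3.1 The linear program

We use a variable $y(v,j)\in[0,1]$ for each ticket. For a number $Z\geq1$, let $\mathcal P_Z$ be the polytope defined by
$$\sum_{(v,j)}2^{j+1}y(v,j)\le Z,\tag{2}$$
$$\sum_{x\in K}\sigma_K(x)\sum_{v\in P_x}y(v,\lambda(v,K))\ge\frac12\qquad\text{for all }K,z,(P_x)\text{ as in Lemma 2.3}.\tag{3}$$
By Lemma 2.3, the indicator vector of $Y^*$ lies in $\mathcal P_Z$ whenever $Z\ge8\,\mathrm{OPT}$.

We do not separate over all the constraints (3). Instead, given a non-negative $y$ satisfying (2), we either find a violated constraint or build a cheap decision tree.

### 3.2 The algorithm

For a connected set $K$, give each $v\in K$ a *length* and a *volume*:
$$\ell(v)=y(v,\lambda(v,K)),\qquad \operatorname{vol}(v)=2^{\lambda(v,K)+1}\ell(v).$$
By (2), $\operatorname{vol}(K)\le Z$. Let $\operatorname{dist}(u,v)$ be the least length of a path from $u$ to $v$ in $K$, counting both endpoints. For a center $u$ and a radius $\rho\ge0$, define
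$$B(\rho)=\{v\in K:\operatorname{dist}(u,v)-\ell(v)\le\rho\},\qquad S(\rho)=\{v\in B(\rho):\operatorname{dist}(u,v)>\rho\}.$$

**Algorithm 1.** $\textsf{DecisionTree}(K,A)$, where $A\supseteq K$ is the anchor. The initial call is $\textsf{DecisionTree}(V,V)$.

1. If $\sigma_A(K)\le1/2$, set $A\leftarrow K$.
2. Choose $z\in K$ and shortest paths $P_x$ from $z$ to all $x\in K$. If they violate (3), stop the whole algorithm and report this constraint.
3. Let $z'\in K$ be farthest from $z$, and put $r=\operatorname{dist}(z,z')/2$.
4. Choose the center $u\in\{z,z'\}$ so that $I=\{v\in K:\operatorname{dist}(u,v)<r\}$ satisfies $\sigma_A(I)\le\sigma_A(K)/2$.
5. Choose $\rho\in[0,r)$ minimizing $\sum_{v\in S(\rho)}c(v,K)\big/\big(Z/n+\operatorname{vol}(B(\rho))\big)$.
6. Build a partial decision tree from the vertices of $S(\rho)$, in any order. For each component $H$ of $K-S(\rho)$, attach $\textsf{DecisionTree}(H,A)$ at the response $H$.

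Step 4 is possible because the two choices of $I$ are disjoint. In Step 5 only $O(n)$ radii need to be compared.

**Lemma 3.2.** *In every call that passes Step 2, the following hold.*

1. $S(\rho)\neq\emptyset$.
2. *Every component of $K-S(\rho)$ that meets $B(\rho)$ lies inside $I$.*
3. $\sum_{v\in S(\rho)}c(v,K)\le4s\ln(n+1)\,\big(Z/n+\operatorname{vol}(B(\rho))\big)$.

*Proof.* By (1) and (3), some vertex is at distance at least $1/(2s)$ from $z$. Hence $r\ge1/(4s)$.

(1) Take a shortest path from $u$ to the other center. It has length $2r>\rho$. Its first vertex at distance greater than $\rho$ belongs to $S(\rho)$.

(2) The vertices of $B(\rho)\setminus S(\rho)$ are at distance at most $\rho<r$ from $u$. All their neighbors in $K$ belong to $B(\rho)$.

(3) Define
$$\varphi(t)=\frac Zn+\sum_{v\in K}2^{\lambda(v,K)+1}\min\big\{\ell(v),\ \max\{0,\ t-\operatorname{dist}(u,v)+\ell(v)\}\big\}.$$
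This function is continuous and piecewise linear. Its right derivative is
$$\varphi'(t)=\sum_{v\in S(t)}2^{\lambda(v,K)+1}\ge\sum_{v\in S(t)}c(v,K).$$
We have $\varphi(0)=Z/n$ and $\varphi(r)\le Z/n+Z$, so $\int_0^r\varphi'/\varphi\le\ln(n+1)$. Thus some $t\in[0,r)$ satisfies $\varphi'(t)\le\varphi(t)\ln(n+1)/r$. Since $\varphi(t)\le Z/n+\operatorname{vol}(B(t))$, the claim follows from the choice of $\rho$. ∎

We say that a call on $K$ *charges* the tickets $(v,\lambda(v,K))$ for $v\in B(\rho)$.

**Lemma 3.3.** *Each ticket is charged at most $2\lceil\log(2s)\rceil$ times.*

*Proof.* Fix $v$. The calls whose sets contain $v$ form a chain. Divide this chain into *rounds* according to the anchor after Step 1. The first set of each round is its anchor.

In a round with anchor $A$, every set $K$ satisfies $1/2<\sigma_A(K)\le s$. Whenever a ticket of $v$ is charged, either $v$ is queried and the chain ends, or the next set lies in $I$ by Lemma 3.2. In the latter case $\sigma_A$ drops by a factor of at least two. So tickets of $v$ are charged at most $\lceil\log(2s)\rceil$ times in one round.

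If $A'$ is the next anchor, then $\sigma_A(A')\le1/2$. By (1), $c(v,A')\le c(v,A)/2$, and hence $\lambda(v,A')<\lambda(v,A)$.

The level of $v$ never increases along the chain. Therefore the calls in which it equals a given $j$ are consecutive, and at most one of them starts a round. They meet at most two rounds. ∎

*Proof of Theorem 3.1.* Suppose that Algorithm 1 reports no violated constraint. Every call queries a new vertex, so there are at most $n$ calls. A vertex queried in the call on $K$ has its candidate set inside $K$, so it contributes at most $c(v,K)$. By Lemmas 3.2 and 3.3 and by (2), the resulting tree costs at most
$$4s\ln(n+1)\,\big(1+2\lceil\log(2s)\rceil\big)\,Z.\tag{4}$$

For each power of two $Z\le16\sum_v c(v,V)$, run the ellipsoid method [15] on $\mathcal P_Z$. All constraints have polynomial encoding length. To answer a separation query, first check (2) and the bounds $0\le y\le1$, and then run Algorithm 1. Stop as soon as it returns a tree.

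If no tree is ever returned, then every query has been answered by a violated constraint. The method then certifies in polynomial time that $\mathcal P_Z$ is empty. This cannot happen for the value of $Z$ in $[8\,\mathrm{OPT},16\,\mathrm{OPT})$. By (4), the best tree found has the claimed cost. ∎

### 3.3 Worst-case searching

We now return to general non-negative costs. Reweighting the targets produces a few strategies such that each target is served well by most of them. The searcher cannot switch strategies when the target has paid too much, since payments are not observed. We show that bounded sensitivity always leaves one strategy whose next query is safe for *every* candidate.

**Theorem 3.4.** *The worst-case GSP has a deterministic polynomial-time $O(s^2\log(2s)\log^2n)$-approximation on all graphs, where $s=\max\{1,s(c)\}$.*

*Proof.* If $\mathrm{OPT}_{\max}=0$, then Theorem 3.1 with unit weights returns an optimal tree. Assume otherwise, and round $s$ up to an integer. Let $\alpha=O(s\log(2s)\log n)$ be the ratio of Theorem 3.1, which holds for all weights. Put $h=\lceil\log n\rceil$ and $L=16sh$. Let $\Lambda$ be the power of two with
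$$32s\alpha\,\mathrm{OPT}_{\max}\le\Lambda<64s\alpha\,\mathrm{OPT}_{\max}.$$
The algorithm tries all of the polynomially many possible pairs $(s,\Lambda)$ and keeps the best result.

Start with $w_1\equiv1$. For $j=1,\dots,L$, let $D_j$ be the tree given by Theorem 3.1 for the weights $w_j$, and set
$$f_j(x)=\min\{1,\ c(D_j,x)/\Lambda\},\qquad w_{j+1}(x)=w_j(x)(1+f_j(x)).$$
These weights are rationals of polynomial length. The average-case optimum for $w_j$ is at most $\mathrm{OPT}_{\max}\sum_xw_j(x)$. So the total weight grows by a factor of at most $1+1/(32s)$ in each iteration. Since $2^t\le1+t$ on $[0,1]$, we get $2^{\sum_jf_j(x)}\le w_{L+1}(x)\le ne^{h/2}$. Hence
$$\sum_{j=1}^Lf_j(x)\le2h\qquad\text{for every }x.\tag{5}$$

We merge the trees as follows. For the current candidate set $K$, let $v_j$ be the first vertex of $K$ in $D_j$, and put
$$R_j(x)=\sum_{u\in Q(D_j,v_j)}c(u,x).$$
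For $x\in K$, the sequence $Q(D_j,v_j)$ is a prefix of $Q(D_j,x)$, so $R_j(x)\le c(D_j,x)$. Choose $j$ minimizing $\max_{x\in K}R_j(x)$, query $v_j$, and recurse on the components of $K-v_j$.

**Lemma 3.5.** *For every connected $K$, some $j$ satisfies $\max_{x\in K}R_j(x)\le\Lambda$.*

*Proof.* Suppose that each $j$ has a target $x_j\in K$ with $R_j(x_j)>\Lambda$. Put $F(j,i)=\min\{1,R_j(x_i)/\Lambda\}$. By (5), every column of $F$ sums to at most $2h$.

Form a set $J$ by taking each index independently with probability $p=1/(4h)$. Call $j\in J$ *good* if $\sum_{i\in J\setminus\{j\}}F(j,i)<1$. The number of good indices is at least $|J|-\sum_{i,j\in J,\,i\ne j}F(j,i)$. The expectation of this quantity is at least $pL-2hp^2L=2s$. Fix a set $J$ with at least $2s$ good indices.

For a good $j$, none of the terms in its sum is truncated. Hence
$$\sum_{i\in J\setminus\{j\}}R_j(x_i)<\Lambda<R_j(x_j).$$
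Consider the matrix $(R_j(x_i))_{j,i\in J}$ with unit weights. Every good column has $\sigma_w>1/2$, so this matrix has sensitivity greater than $s$. But it is obtained from $c$ by summing rows and selecting columns, contradicting Lemma 2.1. ∎

Fix a target $x$ and an index $j$. By Lemma 3.5, the queries that the search for $x$ takes from $D_j$ all lie in a prefix of $Q(D_j,x)$ for which $x$ pays at most $\Lambda$. Together they cost at most $\Lambda f_j(x)$. By (5), the target pays at most $2h\Lambda=O(s\alpha\log n)\,\mathrm{OPT}_{\max}$ in total. ∎

## 4 Trees, arbitrary costs

We call a non-leaf vertex *inner*. We use the following theorem of Even, Naor, Schieber and Sudan [11], which builds on Seymour [21]. Suppose that an $n$-vertex digraph has non-negative arc costs $c$ and arc lengths $\ell$, and that every directed cycle has length at least 1. Then a feedback arc set of cost $O(\log n\log\log n)\sum_ec(e)\ell(e)$ can be found in polynomial time.

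**Theorem 4.1.** *The average-case GSP with arbitrary costs is solvable in time $n^{O(k)}$ on trees with at most $k$ leaves. It has a polynomial-time $O(k\log n\log\log n)$-approximation on trees with at most $k$ inner vertices.*

*Proof.* Absorb the weights into $c$. A tree with $k$ leaves has $n^{O(k)}$ subtrees, since each subtree is determined by its own at most $k$ leaves. Dynamic programming over these subtrees proves the first claim.

For the second claim, "leaf" and "inner" refer to the input tree. Let $K$ be a candidate set containing an inner vertex. An *opening* of $K$ is a sequence of distinct leaves in $K$, followed by one inner vertex $z\in K$. Its cost is the sum of $c(v,x)$ over the pairs in which $v$ belongs to the opening and $x\in K\setminus\{v\}$ does not precede $v$.

Some opening costs at most $\mathrm{OPT}$. Indeed, the inner vertices of $K$ form a connected set. Take its first vertex $z$ in an optimal tree, preceded by the leaves in $K$ that are ancestors of $z$, in their order. The optimal tree pays for every pair counted in this opening.

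It suffices to approximate the cheapest opening for each choice of $z$. We then perform the best opening found and recurse. This happens at most $k$ times, and the terms $c(v,v)$ add at most $\mathrm{OPT}$.

Fix $z$, and consider the complete digraph on $K$ with arc costs $c(v,x)$. For an arc set $F$, let $R$ be the set reachable from $z$ after $F$ is deleted. Call $F$ *valid* if $R$ contains no other inner vertex and spans no remaining directed cycle. The pairs counted in an opening form a valid set. Conversely, for a valid $F$, listing $R$ in reverse topological order gives an opening whose counted pairs all lie in $F$.

Minimize $\sum_ec(e)\ell(e)$ over arc lengths $\ell\geq0$, subject to two conditions:

- every other inner vertex is at distance at least 1 from $z$;
- for every $v$, the distance from $z$ to $v$ plus the length of any directed cycle through $v$ is at least 1.

The indicator vector of a valid set is feasible, and shortest paths give a separation oracle. Let $Z$ be the optimum.

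By averaging over $\theta\in[0,1/2)$, some ball $B$ of radius $\theta$ around $z$ has outgoing arcs of total cost at most $2Z$. This ball contains no other inner vertex, and every directed cycle in it has length at least $1/2$. So $B$ has a feedback arc set of cost $O(\log n\log\log n)Z$, which we can find. Together with the outgoing arcs, it forms a valid set. ∎

## 5 Hardness

All reductions start from a formula without negations,
$$\Phi=\bigwedge_{j=1}^m\ \bigvee_{i=1}^k\ \bigwedge_{\xi\in T_{j,i}}\xi,$$
with $N$ variables and nonempty *terms* $T_{j,i}$. Terms may be repeated, so that each clause has exactly $k$ of them. Let $\operatorname{opt}(\Phi)$ be the least number of true variables in a satisfying assignment.

**Theorem 5.1.** *For every $\epsilon>0$, it is NP-hard to approximate $\operatorname{opt}(\Phi)$:*

1. *within $2^{\log^{1-\epsilon}|\Phi|}$ (Dinur and Safra [9]);*
2. *within $k-1-\epsilon$, for every fixed $k\ge3$, when all terms are single variables. This is vertex cover in $k$-uniform hypergraphs (Dinur, Guruswami, Khot and Regev [8]).*

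All our instances have unit weights and polynomial size. A polynomial increase in size preserves the first bound, since $\epsilon$ is arbitrary.

### 5.1 Trees, costs of bounded sensitivity

Given $\Phi$, build a tree with root $z$ as follows.

- For each variable $\xi$, the root has a child $p_\xi$.
- For each occurrence $\xi\in T_{j,i}$, attach a path $p_\xi-g_{j,i,\xi}-t_{j,i,\xi}$.
- For each clause $j$, attach a path $z-o_{j,1}-\dots-o_{j,k}-t_{j,0}$.

The vertices $t$ are called *flags*. Let $n$ be the number of vertices, and put $U=n^3$, $W=UN$ and $\Gamma=2W$.

We use the $k+2$ colors $0,1,\dots,k,*$. Every vertex *watches* one color as a query and *has* one color as a target:

| vertex | watches | $a$ | has | $b$ |
|---|---|---|---|---|
| $z$ | $0$ | $W\Gamma^m$ | $*$ | $1$ |
| $p_\xi$ | $*$ | $U$ | $*$ | $0$ |
| $o_{j,i}$ | $i$ | $W\Gamma^j$ | $*$ | $0$ |
| $g_{j,i,\xi}$ | $0$ | $W\Gamma^j$ | $*$ | $0$ |
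| $t_{j,i,\xi}$ | $*$ | $W$ | $i$ | $\Gamma^{-j}$ |
| $t_{j,0}$ | $*$ | $W$ | $0$ | $\Gamma^{-j}$ |

Set $c_0(v,x)=a(v)b(x)$ if $v$ watches the color of $x$, and $c_0(v,x)=0$ otherwise. The matrix $c_0$ has rank at most $k+2$. Put $c_1=1+\lfloor c_0\rfloor$.

The multipliers let all clauses share the same colors. Consider a query $o_{j,i}$ or $g_{j,i,\xi}$ and a flag of the watched color that belongs to clause $j'$. Under $c_0$, the flag pays at least $W$ if $j'\le j$, and at most $1/2$ if $j'>j$.

**Lemma 5.2.** *For both $c_0$ and $c_1$,*
$$U\operatorname{opt}(\Phi)\le\mathrm{OPT}_{\max}\le\mathrm{OPT}_{\rm sum}\le U\operatorname{opt}(\Phi)+n^2.$$

*Proof.* For the upper bound, take an optimal assignment. In the component of $z$, first query $p_\xi$ for every true variable $\xi$. Then handle the clauses $j=1,\dots,m$ in order. We maintain that no flag of an earlier clause remains in the component of $z$.

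1. Query $o_{j,i}$ for a true term $T_{j,i}$. All flags of color $i$ belonging to clause $j$ have already been cut off. This query cuts off $t_{j,0}$.
2. Query every $g_{j,i',\xi}$ that remains in the component of $z$. No flag of color 0 belonging to a clause $j'\le j$ is present. These queries cut off the remaining flags of clause $j$.

Finally, query $z$. Every piece that was cut off lies in a single branch of $z$. The cost $c_0$ vanishes within a branch, so these pieces can be searched in any way.

Under $c_0$, the target $z$ pays $U$ for each true variable, and every other payment is at most $1/2$. Under either cost function, each of the at most $n^2$ query–target pairs adds at most 1 to $U\operatorname{opt}(\Phi)$.

For the lower bound, note that $c_1\ge c_0$. Consider a decision tree in which every target pays less than $W$. Otherwise we are done, as $W\ge U\operatorname{opt}(\Phi)$. Follow the search for $z$, and make $\xi$ true if $p_\xi$ is queried. No flag is queried in this search, since $z$ would pay $W$.

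Fix a clause $j$. The flag $t_{j,0}$ is not a candidate when $z$ is queried, so some $o_{j,i}$ is queried earlier. Take the first such query. Until that moment $t_{j,0}$ is a candidate, so no vertex $g_{j,i',\xi}$ has been queried.

When $o_{j,i}$ is queried, none of the flags $t_{j,i,\xi}$ with $\xi\in T_{j,i}$ is a candidate. Each of them can only have been cut off by the query to $p_\xi$. Hence the term $T_{j,i}$ is true. The assignment therefore satisfies $\Phi$, and $z$ pays at least $U\operatorname{opt}(\Phi)$. ∎

**Theorem 5.3.** *For every integer $s\ge5$ and every $\epsilon>0$, the GSP on trees with costs of sensitivity at most $s$ is NP-hard to approximate within $s-3-\epsilon$, under either criterion.*

*Proof.* Take $k=s-2$ in Theorem 5.1(2), and use the integer costs $\Gamma^mc_0$. They have polynomial encoding length, and their sensitivity is at most $s$ by Lemma 2.2. The two bounds in Lemma 5.2 differ by a factor of at most $1+1/n$. ∎

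### 5.2 Trees, cost models of unbounded sensitivity

We now show that large sensitivity always contains the color structure used above.

**Lemma 5.4.** *Let $q\geq 1$ be an integer and let $\delta>0$. If $s(M)>q^2/\delta$, then selecting and scaling rows and columns of $M$ yields a $q\times q$ matrix with diagonal entries 1 and all other entries at most $\delta$.*

*Proof.* Choose $w$ with $\Sigma=\sum_x\sigma_w(x)>q^2/\delta$. For each column $x$ with $\sigma_w(x)>0$, let $v_x$ be a row attaining the maximum that defines $\sigma_w(x)$. For two such columns, put
$$F(x,x')=\frac{w(x')M(v_x,x')}{\sigma_w(x')\sum_{x''}w(x'')M(v_x,x'')}.$$
This matrix arises from $M$ by selection and scaling. It satisfies $F(x,x)=1$ and $\sum_{x'}\sigma_w(x')F(x,x')\le1$.

Draw $x_1,\dots,x_q$ independently from the distribution $\sigma_w/\Sigma$. For $i\ne j$, the expectation of $F(x_i,x_j)$ is at most $1/\Sigma$. So for some outcome the off-diagonal entries sum to at most $q^2/\Sigma<\delta$. ∎

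**Theorem 5.5 (Dichotomy for cost models).** *Let $\mathcal M$ be any cost model, and consider the GSP with costs of type $\mathcal M$.*

1. *If $s(\mathcal M)<\infty$, then on all graphs there is an $O(\log n)$-approximation in the average case and an $O(\log^2n)$-approximation in the worst case.*
2. *If $s(\mathcal M)=\infty$, then for every $\epsilon>0$ both criteria are NP-hard to approximate within $2^{\log^{1-\epsilon}n}$, even on trees.*

*Proof.* Part 1 follows from Theorems 3.1 and 3.4, since $s(c)\le2s(\mathcal M)+2$.

For part 2, construct $c_1$ from $\Phi$. Apply Lemma 5.4 to a suitable $M\in\mathcal M$, with $q=k+2$ and $\delta<1/(\max a\cdot\max b)$. Index the resulting matrix $F$ by the colors.

Let $\pi(v)$ be the color watched by $v$, and let $\tau(x)$ be the color of $x$. The number $a(v)b(x)F(\pi(v),\tau(x))$ equals $c_0(v,x)$ when the colors agree, and lies in $[0,1)$ otherwise. Hence $c_1$ has type $\mathcal M$.

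The reduction outputs only the table $c_1$, so it never has to find $M$. Lemma 5.2 and Theorem 5.1(1) complete the proof. ∎

As an application, we classify distance-dependent costs.

**Corollary 5.6.** *Let $f\ge0$ be non-decreasing. Let $\mathcal M_f$ consist of the matrices $f(d(v,x))$ over all finite metric spaces. If $f(2t)\le Cf(t)$ for some constant $C$ and all $t$, then case 1 of Theorem 5.5 holds. Otherwise case 2 holds.*

*Proof.* The first statement follows from Lemma 2.2. Otherwise, for every $q$ there is $t>0$ with $f(2t)>qf(t)$. Take $2q$ points $v_i,x_i$ with $d(v_i,x_i)=2t$ and all other distances equal to $t$. With unit weights, the submatrix $(f(d(v_i,x_j)))_{i,j}$ has $\sum_x\sigma_w(x)\ge q/2$. ∎

### 5.3 Spiders and brooms, arbitrary costs

A *spider* here is a center with pendant paths of two vertices, called *legs*. A *broom* is a path with leaves attached to one of its ends.

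**Lemma 5.7.** *From $\Phi$ one can construct, in polynomial time, an instance on a spider and an instance on a broom, each with costs in $\{0,1,N\}$ and with $\mathrm{OPT}_{\rm sum}=\operatorname{opt}(\Phi)$.*

*Proof.* Costs not listed below are zero. For the lower bounds we may assume that no single payment of $N$ listed below is made, since $\operatorname{opt}(\Phi)\le N$.

*Spiders.* Write $\Phi$ as a circuit with gates of fan-in two. For each variable or gate $g$, create a leg $z-p_g-e_g$.

- If $g$ is a variable, then $c(p_g,z)=c(e_g,z)=1$.
- If $g=h\wedge h'$, then both $p_g$ and $e_g$ cost $N$ for the targets $e_h$ and $e_{h'}$.
- If $g=h\vee h'$, then $c(p_g,e_h)=c(e_g,e_{h'})=N$.
- For the output gate $g$, set $c(z,e_g)=N$.

In the search for $z$, the vertex $e_g$ remains a candidate until a vertex of its leg is queried. Make a variable true if its leg is queried. By induction over time, every gate whose leg is queried is true. The output leg is queried before $z$, so $z$ pays at least $\operatorname{opt}(\Phi)$.

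Conversely, take an optimal assignment. Query one vertex in the leg of each true variable or gate, in topological order, and then query $z$. At an OR gate, use the vertex corresponding to a true input. Only the variables incur a cost, and all remaining pieces lie within single legs.

*Brooms.* Attach to $z$ a leaf $\xi$ for each variable. Attach also a path consisting of blocks $m,m-1,\dots,1$, in this order from $z$. Block $j$ has vertices $o_{j,1},\dots,o_{j,k}$, and $e_j$ denotes the one farthest from $z$. Set $c(\xi,z)=1$ and $c(z,e_m)=N$. Set $c(o_{j,i},\xi)=N$ for $\xi\in T_{j,i}$, and $c(o_{j,i},e_{j-1})=N$ for $j>1$.

In the search for $z$, some vertex of block $m$ is queried before $z$. For each $j$, the first query among blocks $j,\dots,m$ must lie in block $j$. Indeed, if it lay in a block $j'>j$, then $e_{j'-1}$ would still be a candidate. All variables of the corresponding term must have been queried earlier. So $z$ pays at least $\operatorname{opt}(\Phi)$.

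Conversely, query the true variables, then the vertex of a true term in each of the blocks $1,\dots,m$ in order, and then $z$. Only the variables incur a cost. No remaining piece contains both $e_{j-1}$ and a vertex of block $j$, so the rest of the search is free. ∎

**Theorem 5.8 (Dichotomy for classes of trees).** *Let $\mathcal T$ be a class of trees closed under edge contraction, and consider the average-case GSP with arbitrary costs on $\mathcal T$.*

1. *If, for some $k$, every tree in $\mathcal T$ has at most $k$ leaves or at most $k$ inner vertices, then there is an $O(\log n\log\log n)$-approximation.*
2. *Otherwise, a ratio of $2^{\log^{1-\epsilon}n}$ is NP-hard for every $\epsilon>0$.*

*Proof.* Part 1 is Theorem 4.1. In part 2, for every $q\ge3$ the class contains a tree with at least $q^2$ inner vertices and at least $2q$ leaves. The subtree formed by its inner vertices has at least $q$ leaves, or contains a path on $q$ vertices.

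In the first case, pair each of $q$ such vertices with an adjacent leaf of the whole tree. Contracting the other edges yields a spider with these $q$ pairs as legs.

In the second case, contract all edges between inner vertices that are not on the path. One half of the path now carries at least $q$ leaves. Contract that half to a single vertex, and contract the leaves of the other half. This yields a broom with at least $q$ leaves at the end of a path on at least $\lfloor q/2\rfloor$ vertices.

One of the two cases occurs for infinitely many $q$. By closure under contraction, $\mathcal T$ contains all spiders or all brooms. Apply Lemma 5.7 and Theorem 5.1(1). ∎

Our dichotomies locate the boundary of polylogarithmic approximability, but they do not determine the best ratios on the tractable side. For $s=1$, Theorem 3.1 is weaker than the specialized algorithms of [22]. It remains open whether bounded sensitivity permits a constant ratio on trees or $O(\sqrt{\log n})$ on all graphs, and whether the worst-case ratio can be made nearly linear in $s$.
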